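\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\hA}{\widehat A}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\begin{document}

\title[Deformations of Hamiltonian Lie algebras]
{Deformations of Hamiltonian Lie algebras\\ on symplectic varieties}
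\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal affine variety of dimension at least~$4$ whose smooth locus is symplectic and has first Betti number zero, and let $H$ be the Lie algebra of regular functions on $X$ modulo constants. We study arbitrary deformations of~$H$, with no locality or continuity condition on the bracket. When $H$ is perfect, we prove that each of them comes from a Poisson deformation of~$X$, from a quantization, or from a family joining the two. For conical~$X$, we describe $\mathrm H^2(H,H)$ and determine exactly when all filtered deformations of $H$ arise in this way. In that case, if $X$ is a symplectic singularity, they are parametrized by the product of the Namikawa space and a line. In particular, the Lie algebras attached by Grozman and Leites to a semisimple Lie algebra of rank at least~$2$, together with their classical limits, are the only filtered deformations of the Hamiltonian Lie algebra of the nilpotent cone.
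\end{abstract}

\maketitle

\section*{Introduction}

The ground field is $\CC$ throughout.

Let $X$ be an affine Poisson variety and put $A=\CC[X]$. Forgetting the multiplication and factoring out the constants, one obtains the \textit{Hamiltonian Lie algebra} $H=A/\CC$. There are two evident ways to deform it: one can deform $A$ as a Poisson algebra, or one can quantize $A$ and take the commutator. This paper is concerned with the problem of whether there are any others.

The problem is of interest for the theory of simple filtered Lie algebras of polynomial growth, initiated by Kac and Weisfeiler. Generalizing Feigin's algebra $\mathfrak{gl}(\lambda)$ from~\cite{Fe88}, Grozman and Leites~\cite{GL99} produced a large family of such algebras from central reductions of the enveloping algebra of a simple Lie algebra~$\mathfrak g$. Its classical limits are the Poisson algebras of coadjoint orbits, considered by Donin, Gurevich, and Shnider, and the whole family degenerates to the Poisson algebra of the nilpotent cone. It is suggested in \cite[\S\,0.1]{GL99} that further deformations may yield new algebras of this class. For the minimal nilpotent orbit of $\mathfrak{so}_N$, a closely related question is the uniqueness of the higher-spin algebra, which was established under simplifying assumptions in~\cite{BPST13}.

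When the multiplication is kept as part of the structure, the deformations are well understood. For a conical symplectic singularity, Namikawa \cite{Na11,Na10} classified the Poisson deformations and Losev~\cite{Lo22} the filtered quantizations; both are parametrized by one affine space $\mathfrak P/W$. For the bracket alone, the classical results of Vey~\cite{Ve75}, Gutt~\cite{Gu80}, and De Wilde and Lecomte~\cite{DL83} deal with smooth manifolds and with brackets given by differential operators. Without a locality assumption, the only cases known to us concern a symplectic vector space; see \cite{LS01} for polynomials and \cite{KST05} for compactly supported functions. Related cohomology groups were computed in \cite{JV16} (continuous central extensions of Poisson Lie algebras), \cite{HK23} (all vector fields on a smooth affine variety, trivial coefficients), and \cite{BD24} (all vector fields, differential cochains).

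Our main result is that the multiplication can be reconstructed from a deformed bracket (see Theorem~\ref{thm_main}). It applies to every normal $X$ of dimension at least~$4$ that is symplectic on an open subset $U$ with $\mathrm H^1(U,\CC)=0$ and with complement of codimension at least~$2$. The reconstructed multiplication satisfies the identities of Livernet and Loday, which depend on a parameter $\kappa$ and describe Poisson algebras for $\kappa=0$ and associative algebras for $\kappa\ne0$.

The first application is that, for perfect~$H$, every formal deformation of $H$ comes from an essentially unique Livernet--Loday deformation of~$A$ (see Corollary~\ref{crl_formal}). This covers all coadjoint orbits of dimension at least~$4$ of semisimple groups, as well as their finite covers.

The second application concerns conical varieties. We describe the tangent space $\mathrm H^2(H,H)$ without assuming $H$ perfect (see Corollary~\ref{crl_tangent}). The degrees occurring in it decide whether all filtered deformations of $H$ come from Poisson deformations and quantizations: this is so if and only if $X$ has no Poisson traces in degrees greater than the weight of the symplectic form (see Theorem~\ref{thm_filtered}). For a symplectic singularity with this property, the filtered deformations of $H$ are parametrized by $\mathfrak P/W\times\CC$.

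The third application is that the family of Grozman and Leites is complete: in rank at least~$2$, no other filtered Lie algebra has the same associated graded algebra (see Corollary~\ref{crl_nilcone}). We do not treat surfaces, nor those deformations of the quantized Lie algebras that are incompatible with the filtration.

The main difficulty is that a cochain on $H$ is an arbitrary multilinear map. We overcome it with the identity $\{f,gh\}+\{g,hf\}+\{h,fg\}=0$, whose failure for a cocycle is measured by an invariant multilinear form. Such forms can be controlled near a single smooth point, so that the singularities of $X$ never have to be examined.

The plan of the paper is the following. Notation is fixed in \S\,\ref{sect_notation}, and \S\,\ref{sect_basic} contains standard facts on Livernet--Loday algebras and the Moyal bracket. The main theorem is proved in \S\,\ref{sect_main} and applied in~\S\,\ref{sect_applications}.

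\section{Notation and conventions}\label{sect_notation}

$X$ is an admissible variety (see Definition~\ref{dfn_admissible}) of dimension $2n$, with symplectic open subset~$U$;

$A=\CC[X]$ and $H=A/\CC$;

$x\in U$ is a fixed point and $\mm\subset A$ is its maximal ideal;

$V=\mm/\mm^2$, so that $\mm^i/\mm^{i+1}=S^iV$;

$J=\mm^2$, and $\kk=\CC\oplus J$ is the Lie subalgebra of functions whose Hamiltonian vector fields vanish at~$x$;

$\hA\supset A$ is the completion of $A$ at~$x$, with fixed Darboux coordinates, and $\hH=\hA/\CC$;

$\Pi^k$ is the $k$th power of the Poisson bivector in these coordinates, regarded as a bidifferential operator on~$\hA$.

A \textit{trace} is a linear map on $A$ that vanishes on $\{A,A\}$. The traces $A\to\CC$ vanishing at $1$ form the space $(H/[H,H])^*$.

The action of $\xi\in A$ on tensors and multilinear maps induced by the bracket is written $\xi\cdot u$, and $I\cdot M$ is the span of all $\xi\cdot u$ with $\xi\in I$ and $u\in M$.

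Cochains are arbitrary alternating multilinear maps. The Chevalley--Eilenberg differential is $\dd$ and the contraction with $\xi$ is $\iota_\xi$, so that $\xi\cdot c=\dd\iota_\xi c+\iota_\xi\dd c$. A~\textit{scalar} cochain is one with values in~$\CC$. A~scalar $(q+1)$-cochain may be regarded as a $q$-cochain with values in~$A^*$, compatibly with~$\dd$.

For a linear map $\Phi$ from $A$ to a module over the ring~$A$, we put $\delta\Phi(f,g)=f\Phi(g)+g\Phi(f)-\Phi(fg)$. A~\textit{Harrison cocycle} is a symmetric Hochschild $2$-cocycle.

A \textit{test ring} is a finite-dimensional local $\CC$-algebra $R$; its maximal ideal is~$\nn$. Given $\eps\in\nn\setminus\{0\}$ with $\eps\nn=0$, we put $\overline R=R/\eps R$. Deformations over $R$ are free $R$-modules, and their isomorphisms are the identity modulo~$\nn$.

\section{Basic material}\label{sect_basic}

\subsection{Admissible varieties}

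\begin{definition}\label{dfn_admissible}
A normal irreducible affine Poisson variety $X$ is \textit{admissible} if $\dim X\ge4$ and there is a smooth open subset $U\subset X$ such that the bracket is nondegenerate on~$U$, the complement of $U$ has codimension at least~$2$, and $\mathrm H^1(U,\CC)=0$. It is \textit{conical} if $A=\bigoplus_{i\ge0}A_i$ is graded, $A_0=\CC$, and the bracket has degree $-\ell<0$.
\end{definition}

We have $\{\mm^i,\mm^j\}\subset\mm^{i+j-2}$. In the Poisson algebra $SV$ one has $\{V,S^{k+1}V\}=S^kV$ for $k\ge0$ and $\{S^2V,S^kV\}=S^kV$ for $k\ge1$. Hence
\begin{equation}\label{eqn_perfect}
A=\{A,A\}+\mm^j\quad\text{and}\quad J=\{J,J\}+\mm^j\quad\text{for all } j\ge2.
\end{equation}

Fix a vector field $v$ on the formal neighborhood of $x$ such that $D=\mathrm{id}-v$ is a derivation of the Lie algebra~$\hA$. Half the Euler field of the Darboux coordinates will do. If $X$ is conical, we always choose $v$ so that $Df=(1-i/\ell)f$ for $f\in A_i$; then $D$ preserves~$A$. Every $\chi\in(H/[H,H])^*$ gives a $2$-cocycle
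\[
(\chi\wedge D)(f,g)=\chi(f)Dg-\chi(g)Df
\]
on $A$ with values in~$\hA$, and hence one on $H$ with values in~$\hH$. Cocycles of this shape appear in~\cite{KST05}.

\subsection{Livernet--Loday algebras}

\begin{definition}
Let $R$ be a commutative $\CC$-algebra and $\kappa\in R$. A~\textit{$\kappa$-algebra} is a Lie algebra over $R$ equipped with a commutative unital multiplication $\circ$ such that
\begin{gather}
[f,g\circ h]=[f,g]\circ h+g\circ[f,h],\label{eqn_LL1}\\
(f\circ g)\circ h-f\circ(g\circ h)=\kappa\,[g,[f,h]].\label{eqn_LL2}
\end{gather}
\end{definition}

This notion is due to Livernet and Loday; see~\cite{MR06}. A~$0$-algebra is a Poisson algebra. If $\kappa=\hbar^2/4$ with $\hbar$ invertible, then the axioms are equivalent to the associativity of the product $f\circ g+\frac\hbar2[f,g]$.

An \textit{LL-deformation} of $A$ over a test ring $R$ is a deformation $B$ of $A$ as a $\kappa$-algebra, where $\kappa\in\nn$ is part of the data. The unit of $B$ is central by~(\ref{eqn_LL1}), so $B/R$ is a deformation of the Lie algebra~$H$. It does not change under a \textit{rescaling} $(\circ,\kappa)\mapsto(u\,\circ,u^2\kappa)$ with $u\in1+\nn$.

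Over $\CC[\eps]/(\eps^2)$, an LL-deformation is given by a triple $(m,c,a)$ with
\[
f\circ g=fg+\eps m(f,g),\qquad [f,g]=\{f,g\}+\eps c(f,g),\qquad \kappa=a\eps.
\]
We call it a \textit{first-order triple}; the existence of a unit is automatic by~(\ref{eqn_LL2}). The change of coordinates $f\mapsto f+\eps\Phi(f)$ adds $(\delta\Phi,\dd\Phi,0)$ to the triple. As usual, two lifts to $R$ of an LL-deformation over $\overline R$ differ by a first-order triple.

\subsection{The formal model}

For a test ring $R$ and $\kappa\in\nn$, the Moyal formulas
\[
f\circ g=\sum_{k\ge0}\frac{\kappa^k}{(2k)!}\Pi^{2k}(f,g),\qquad
[f,g]=\sum_{k\ge0}\frac{\kappa^k}{(2k+1)!}\Pi^{2k+1}(f,g)
\]
turn $\hA\otimes R$ into a $\kappa$-algebra~$\hA_\kappa$. We put $\hH_\kappa=\hA_\kappa/R$.

\begin{lemma}\label{lemma_Harrison}
Let $Y\subset U$ be a principal open subset of $X$ and $N$ a $\CC[Y]$-module. Every Harrison cocycle $A\times A\to N$ has the form $\delta\Psi$.
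\end{lemma}

\begin{proof}
The cocycle defines a square-zero extension of $A$ by~$N$. This extension is the pullback of its localization, which splits because $\CC[Y]$ is smooth.
\end{proof}

\begin{lemma}\label{lemma_Darboux}
For every LL-deformation $B$ of $A$ with parameter~$\kappa$, the inclusion $A\subset\hA$ lifts to a homomorphism of $\kappa$-algebras $B\to\hA_\kappa$.
\end{lemma}

\begin{proof}
By induction on $\dim R$, there is an $R$-linear lift $\rho$ that is a homomorphism modulo~$\eps$. Write
\[
\rho f\circ\rho g-\rho(f\circ g)=\eps\mu(f,g),\qquad [\rho f,\rho g]-\rho[f,g]=\eps\beta(f,g)
\]
with $\mu,\beta\colon A\times A\to\hA$. As $\kappa\eps=0$, identity~(\ref{eqn_LL2}) shows that $\mu$ is a Harrison cocycle. By Lemma~\ref{lemma_Harrison} we may correct $\rho$ so that $\mu=0$; then also $\rho(1)=1$. Now $\beta$ is a biderivation by~(\ref{eqn_LL1}) and a cocycle by the Jacobi identity, so it corresponds to a closed formal $2$-form. This form is exact, and $\beta$ is removed by adding to $\rho$ a derivation multiplied by~$\eps$.
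\end{proof}

\subsection{Cocycles of finite order}

The Lie algebra $A$ acts transitively near $x$ with stabilizer~$\kk$. Thus $\hA$ is the module coinduced from the trivial $\kk$-module. By Shapiro's lemma, restriction followed by evaluation at $x$ is an isomorphism
\begin{equation}\label{eqn_Shapiro}
\mathrm H^2(A,\hA)\simeq\mathrm H^2(\kk,\CC).
\end{equation}
Write $\Pi^k_x(f,g)=\Pi^k(f,g)(x)$. The next lemma goes back to~\cite{Ve75}.

\begin{lemma}\label{lemma_Vey}
For $j\ge4$, the class of $\Pi^3_x$ is a basis of $\mathrm H^2(J/\mm^j,\CC)$.
\end{lemma}

\begin{proof}
The Darboux coordinates identify $J/\mm^j$ with $\bigoplus_{2\le k<j}S^kV$. The cohomology is computed by the cochains invariant under $S^2V=\mathfrak{sp}(V)$. There are no nonzero invariant $1$-cochains, and the invariant $2$-cochains are the sums $\sum a_k\Pi_x^k$ over odd $k$ with $3\le k<j$. For $k\ge5$, apply the cocycle condition to $p^{k-1},q^3,w^k$ with $p,q,w\in V$ generic. For degree reasons only the term pairing $\{p^{k-1},q^3\}$ with $w^k$ survives, whence $a_k=0$. The remaining cochain $\Pi^3_x$ is a cocycle by the Jacobi identity in~$\hA_\kappa$.
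\end{proof}

\section{Reconstruction of the multiplication}\label{sect_main}

\subsection{Statement of the main result}

\begin{theorem}\label{thm_main}
Let $L$ be a deformation of the Lie algebra $H$ over a test ring~$R$. Let $\overline B$ be an LL-deformation of $A$ over~$\overline R$, equipped with an isomorphism $\overline B/\overline R\simeq L/\eps L$.
\begin{enumerate}
\item If $H$ is perfect, then these data lift to an LL-deformation $B$ over $R$ and an isomorphism $B/R\simeq L$.
\item If $X$ is conical, then the same holds after adding $\eps\,\chi\wedge D$ to the bracket of~$L$, for a suitable $\chi\in(H/[H,H])^*$.
\end{enumerate}
\end{theorem}

The theorem is complemented by a uniqueness statement.

\begin{proposition}\label{prop_unique}
Let $(m,c,a)$ be a first-order triple such that $c-\chi\wedge D$ is scalar for some $\chi\in(H/[H,H])^*$. Then $\chi=0$, $a=0$, and there are $\lambda\in A^*$ and $e\in\CC$ such that $c=\dd\lambda$ and $m(f,g)=\delta\lambda(f,g)+efg$.
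\end{proposition}

In \S\S\,\ref{subsec_negligible}--\ref{subsec_cyclic} we study multilinear forms near~$x$, and in \S\,\ref{subsec_Harrison} we describe the invariant Harrison cocycles. The theorem is then proved in two steps: in \S\,\ref{subsec_step1} we embed $L$ into~$\hH_\kappa$, and in \S\,\ref{subsec_step2} we show that its preimage in $\hA_\kappa$ is closed under multiplication. The proposition is proved in~\S\,\ref{subsec_unique}.

\subsection{Negligible cochains}\label{subsec_negligible}

Let $r\ge1$. We regard a $q$-cochain of $A$ with values in $(A^{\otimes r})^*$ as a linear form on $\Lambda^qA\otimes A^{\otimes r}$. It is called \textit{negligible} if it vanishes on $\Lambda^qA\otimes(\mm^j)^{\otimes r}$ for some~$j$. Since $\{A,\mm^{j+1}\}\subset\mm^j$, negligible cochains form a subcomplex.

\begin{lemma}\label{lemma_Koszul}
The complex of negligible cochains is exact in degrees $q<2n$. In particular, a negligible invariant multilinear form on $A$ is zero.
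\end{lemma}

\begin{proof}
Let $A$ act on $SV$ through $A/\kk\simeq V$ by constant derivations, and let
\[
\partial\colon\Lambda^{q+1}A\otimes S^iV\to\Lambda^qA\otimes S^{i-1}V
\]
be the Koszul differential. This complex is the tensor product of $\Lambda\kk$, with zero differential, and $\Lambda V\otimes SV$. The second factor is the polynomial de Rham complex, with $\Lambda^qV\otimes SV$ corresponding to forms of degree $2n-q$. Therefore $\partial$ is exact in degrees $q<2n$.

For $1\le s\le r$ and $i\ge0$, say that a cochain is \textit{of type} $(s,i)$ if it vanishes on
\[
\Lambda^qA\otimes(\mm^j)^{\otimes(s-1)}\otimes\mm^i\otimes A^{\otimes(r-s)}
\]
for all large~$j$. A~negligible cochain is of type $(r,i)$ for some~$i$. A~cochain of type $(s,0)$ is of some type $(s-1,i)$ if $s>1$ and is zero if $s=1$. So it suffices to turn a $q$-cocycle $\gamma$ of type $(s,i)$ with $i\ge1$ into one of type $(s,i-1)$ by subtracting the coboundary of a negligible cochain.

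Take $j$ large and put $M=(\mm^j)^{\otimes(s-1)}\otimes A^{\otimes(r-s)}$. Then $\gamma$ induces a linear form $\overline\gamma$ on $\Lambda^qA\otimes S^{i-1}V\otimes M$. Evaluate $\dd\gamma=0$ with the $s$th tensor factor in $\mm^i$ and the others in~$M$. Only the terms in which $A$ acts on the $s$th factor survive, so $\overline\gamma\partial=0$. By exactness, $\overline\gamma=\beta\partial$ for a linear form $\beta$ on $\Lambda^{q-1}A\otimes S^{i-2}V\otimes M$; if $q=0$ or $i=1$, this means that $\overline\gamma=0$. Extend $\beta$ to a cochain that vanishes whenever the $s$th factor is in~$\mm^{i-1}$. It is negligible, and $\gamma\pm\dd\beta$ is of type $(s,i-1)$ for the appropriate sign.
\end{proof}

The following lemma is a version, for several points, of the localization property of Hamiltonian vector fields studied in~\cite{ES16}.

\begin{lemma}\label{lemma_localization}
For every power $I=\mm^i$ with $i\ge1$ there is $j$ such that $A\cdot(\mm^j)^{\otimes r}\subset I\cdot I^{\otimes r}$.
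\end{lemma}

\begin{proof}
Let $\xi\in A$, $\varphi\in I$, and $u\in I^{\otimes r}$. Regard $A^{\otimes r}$ as a Poisson algebra and denote by $\xi_k,\varphi_k$ the copies of $\xi,\varphi$ in the $k$th factor. Write
\[
P(t)=\prod_{k=1}^r(t-\varphi_k)^2=\sum_sP_st^s.
\]
The Leibniz rule gives $\{\varphi_k^s\xi_k,w\}=\{\xi_k,\varphi_k^sw\}+\{\varphi_k,s\varphi_k^{s-1}\xi_kw\}$ for all~$w$. Hence
\[
\sum_s(\varphi^s\xi)\cdot(P_su)=\sum_k\bigl(\{\xi_k,P(\varphi_k)u\}+\{\varphi_k,P'(\varphi_k)\xi_ku\}\bigr)=0,
\]
and so $\xi\cdot(P_0u)\in I\cdot I^{\otimes r}$. As $\varphi$ runs over~$I$, the common zeros in $X^r$ of the functions $P_0=\varphi^2\otimes\dots\otimes\varphi^2$ are the points with at least one coordinate equal to~$x$. By the Nullstellensatz, the ideal generated by these functions contains a power of~$\mm^{\otimes r}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma_H1}
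Let $\gamma\colon A\to(A^{\otimes r})^*$ be a $1$-cocycle vanishing on $I\otimes I^{\otimes r}$ for some power $I$ of~$\mm$. Then there is a negligible form $T\in(A^{\otimes r})^*$ such that $\gamma(\xi)=\xi\cdot T$ for all $\xi\in A$.
\end{lemma}

\begin{proof}
The cocycle condition reads
\[
\gamma(\{\xi,\eta\})(u)=\gamma(\xi)(\eta\cdot u)-\gamma(\eta)(\xi\cdot u).
\]
For $\eta\in\mm I$ and $u\in(\mm I)^{\otimes r}$ it gives $\gamma(\xi)(\eta\cdot u)=0$. By Lemma~\ref{lemma_localization} there is $j$ such that all the forms $\gamma(\xi)$ vanish on $A\cdot(\mm^j)^{\otimes r}$. Using the cocycle condition again, we find that $\gamma$ vanishes on $\{A,A\}\otimes(\mm^j)^{\otimes r}$. Thus $\gamma$ is negligible by~(\ref{eqn_perfect}), and Lemma~\ref{lemma_Koszul} applies.
\end{proof}

\subsection{The role of the cyclic identity}\label{subsec_cyclic}

For a scalar $2$-cochain $\psi$ and a trilinear form $T$ on~$A$, put
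\begin{align*}
b\psi(f,g,h)&=\psi(f,gh)+\psi(g,hf)+\psi(h,fg),\\
bT(f,g,h,k)&=T(fg,h,k)-T(f,gh,k)+T(f,g,hk)-T(kf,g,h).
\end{align*}
Up to sign, these are the differentials of Connes' cyclic complex. They commute with the action of~$A$, the form $b\psi$ is symmetric, and $bb\psi=0$. The identity $\{f,gh\}+\{g,hf\}+\{h,fg\}=0$ means that
\begin{equation}\label{eqn_bd}
b\,\dd\lambda=0\quad\text{for all }\lambda\in A^*.
\end{equation}

\begin{proposition}\label{prop_key}
Let $\Theta$ be a scalar $3$-cocycle on $A$ whose restriction to $J$ is zero. Then $\Theta=\dd\psi$ for a scalar $2$-cochain $\psi$ such that $\psi(J,\mm^j)=0$ for some~$j$.
\end{proposition}

\begin{proof}
By Cartan's formulas,
\[
\iota_{\{\xi,\eta\}}\Theta=\xi\cdot\iota_\eta\Theta-\eta\cdot\iota_\xi\Theta+\dd\iota_\eta\iota_\xi\Theta.
\]
In view of~(\ref{eqn_bd}), the map $\xi\mapsto b\iota_\xi\Theta$ is therefore a $1$-cocycle. It vanishes on $J\otimes J^{\otimes3}$, so Lemma~\ref{lemma_H1} provides a trilinear form $T$ and a power $I\subset J$ of $\mm$ with
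\[
b\iota_\xi\Theta=\xi\cdot T\quad\text{for all }\xi\in A,\qquad T(I,I,I)=0.
\]
The form $bT$ is invariant and negligible, and so is the difference between $T$ and any of its permutations. By Lemma~\ref{lemma_Koszul}, $T$ is symmetric and $bT=0$. Evaluating $bT$ at $(\xi,g,k,h)$ we obtain
\[
T(\xi,gk,h)=T(\xi,g,kh)\quad\text{for all }\xi\in A\text{ and }g,h,k\in I.
\]
Thus $T(\xi,\cdot\,,\cdot)$ is a linear form on $M=I\otimes_{A'}I$, where $A'=\CC\oplus I$. As $A'$ has finite codimension in~$A$, it is noetherian and $M$ is a finite $A'$-module. The kernel of the multiplication $M\to I^2$ is annihilated by~$I$. By the Artin--Rees lemma it meets $I^sM$ trivially for some~$s$, so $I^sM$ is mapped isomorphically onto $I_1=I^{s+2}$. We get a bilinear form $\psi_1$ on $A\times I_1$ with
\[
\psi_1(\xi,gh)=T(\xi,g,h)\quad\text{for }g,h\in I_1,\qquad\psi_1(I,I_1)=0.
\]
Extend it to a scalar $2$-cochain on~$A$. Then $b\psi_1=T$ on $A\times I_1\times I_1$.

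Put $E=\Theta-\dd\psi_1$ and $I_2=\mm I_1$, so that $E(I_2,I_2,I_2)=0$. By~(\ref{eqn_bd}) we have $b\iota_\xi E=\xi\cdot(T-b\psi_1)$, whence
\[
E(\xi,f,gh)+E(\xi,g,hf)+E(\xi,h,fg)=0\quad\text{for }\xi,f\in A\text{ and }g,h\in I_2.
\]
Taking $\xi\in I_2$ yields $E(I_2,A,I_2^2)=0$. Taking next $g,h\in I_2^2$ yields $E(A,A,I_2^4)=0$. So $E$ is a negligible $2$-cocycle with values in~$A^*$. Since $2<2n$, Lemma~\ref{lemma_Koszul} gives a negligible $1$-cochain $\psi_2$ with values in $A^*$ such that
\[
E(\xi,f,g)=\psi_2(\xi,\{f,g\})-\psi_2(f,\{\xi,g\})-\psi_2(\{\xi,f\},g).
\]
Setting $f=g$, we see that the symmetric part of $\psi_2$ is invariant. It is also negligible, hence zero. Consequently $\psi=\psi_1+\psi_2$ is a scalar $2$-cochain with $\dd\psi=\Theta$, and $\psi(I_3,I_3)=0$ for some power $I_3\subset J$ of~$\mm$.

Finally, $\psi$ restricts to a cocycle on~$J$, and $I_3$ is a Lie ideal of~$J$. The cocycle condition gives $\psi(J,\{I_3,I_3\})=0$. By Lemma~\ref{lemma_localization} we have $\psi(J,\{A,\mm^j\})=0$ for large~$j$, and then the cocycle condition gives $\psi(\{J,J\},\mm^j)=0$. It remains to use~(\ref{eqn_perfect}).
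\end{proof}

\begin{remark}
The construction of $\psi_2$ is the only place where the assumption $\dim X\ge4$ is needed.
\end{remark}

\begin{corollary}\label{crl_H2}
The space $\mathrm H^2(H,\hH)$ is spanned by the classes of $\Pi^3$ and of the cocycles $\chi\wedge D$ with $\chi\in(H/[H,H])^*$.
\end{corollary}

\begin{proof}
Lift a given cocycle to the cochain $c\colon\Lambda^2A\to\hA$ whose values vanish at~$x$; then $\iota_1c=0$. The cocycle $\Theta=\dd c$ is scalar and $\iota_1\Theta=0$. Evaluation at $x$ shows that $\Theta$ vanishes on~$J$. Let $\psi$ be given by Proposition~\ref{prop_key} and put $\chi=\iota_1\psi$. Then $\dd\chi=-\iota_1\Theta=0$ and $\chi(1)=0$, so $\chi\in(H/[H,H])^*$.

The cochain $c'=c-\psi-\chi\wedge D$ is a cocycle with $\iota_1c'=0$, and for $f,g\in J$ one has $c'(f,g)(x)=-\psi(f,g)$. By Lemma~\ref{lemma_Vey} and~(\ref{eqn_Shapiro}), $c'=a\Pi^3+\dd\Phi$ for some $a\in\CC$ and $\Phi\colon A\to\hA$. Contracting with $1$ gives $\{\Phi(1),A\}=0$. Hence $\Phi(1)$ is a constant and $\Phi$ induces a map $H\to\hH$. Reduction modulo constants completes the proof.
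\end{proof}

\subsection{Invariant Harrison cocycles}\label{subsec_Harrison}

Let $Y\subset U$ be a principal open subset of~$X$, and let $N$ be a $\CC[Y]$-module with a flat connection~$\nabla$. The Lie algebra $A$ acts on $N$ through the Hamiltonian vector fields~$v_f$. Let $N^\nabla$ be the space of horizontal elements.

\begin{lemma}\label{lemma_invariant}
Let $\mu\colon A\times A\to N$ be an $A$-invariant Harrison cocycle with $\mu(1,1)=0$. Then there is a unique trace $\tau\colon A\to N^\nabla$ such that
\[
\mu(f,g)=\delta\tau(f,g)-fg\,\tau(1).
\]
\end{lemma}

\begin{proof}
We extend all multilinear maps on $A$ to $\CC[Y]$-multilinear maps on $\CC[Y]\otimes A$. Let $\mathfrak d$ be the kernel of the multiplication $\CC[Y]\otimes A\to\CC[Y]$. A~linear map from $A$ to a $\CC[Y]$-module is a differential operator exactly when it kills a power of~$\mathfrak d$. The differential operators $A\to\Omega^\bullet(Y)\otimes N$ form a complex under composition with~$\nabla$. Its associated graded complex for the order filtration is a Koszul complex, which is exact below degree~$2n$. In particular:
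\begin{enumerate}[label=\textup{(\roman*)}]
\item a differential operator with values in $N^\nabla$ is zero;
\item a differential operator with values in closed $N$-valued $1$-forms equals $\nabla P$ for a differential operator $P\colon A\to N$.
\end{enumerate}

By Lemma~\ref{lemma_Harrison} we have $\mu=\delta\Psi$, and $\Psi(1)=\mu(1,1)=0$. Put $w=\nabla\Psi$. Invariance implies $f\cdot\mu(f,f)=0$, that is,
\[
\langle v_f,\,2fw(f)-w(f^2)\rangle=0.
\]
Polarize this cubic identity and evaluate it at $f\in A$ and $g,h\in\mathfrak d^2$. The result is $\langle v_f,w(gh)\rangle=0$. The fields $v_f$ generate all vector fields on~$Y$, so $w(\mathfrak d^4)=0$. By~(ii), $\Psi=P+\tau$, where $P$ is a differential operator and $\tau$ has values in~$N^\nabla$.

The invariance of $\mu$ means that $\xi\cdot\Psi$ is a derivation for every $\xi\in A$. Thus $\xi\cdot\tau$ is a differential operator with horizontal values. By~(i) it vanishes, so $\tau$ is a trace. It follows that
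\[
f\mapsto\langle v_\xi,\nabla Pf\rangle-P\{\xi,f\}
\]
is a derivation. Taking $\xi,f\in\mathfrak d^2$ we get $P\{\mathfrak d^2,\mathfrak d^2\}=0$. The Lie algebras $\mathfrak d^2/\mathfrak d^j$ are perfect by Nakayama's lemma and by~(\ref{eqn_perfect}) applied at each point of~$Y$. Hence $P(\mathfrak d^2)=0$, which means that $f\mapsto Pf-fP(1)$ is a derivation. Since $P(1)=-\tau(1)$, this gives the required formula.

If $\delta\tau(f,g)=fg\,\tau(1)$ for all $f,g$, then $\tau$ is a differential operator and hence zero by~(i). This proves uniqueness.
\end{proof}

\begin{corollary}\label{crl_descent}
Every $A$-invariant Harrison cocycle $\mu\colon A\times A\to\hA/A$ with $\mu(1,1)=0$ is zero.
\end{corollary}

\begin{proof}
The principal open subsets $Y$ of $X$ with $x\in Y\subset U$ cover $U$ and are closed under finite intersections. For each of them, Lemma~\ref{lemma_invariant} applied to $N=\hA/\CC[Y]$ gives a trace~$\tau_Y$. Fix $f\in A$ and let $u_Y\in\hA$ represent $\tau_Y(f)$. As $\tau_Y(f)$ is horizontal, the differential of $u_Y$ is a closed regular form $\alpha_Y$ on~$Y$. By uniqueness, $u_Y-u_{Y'}\in\CC[Y\cap Y']$.

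These data form a \v Cech--de Rham $1$-cocycle on~$U$. It is a coboundary, because $\mathrm H^1(U,\CC)=0$ and algebraic de Rham cohomology agrees with singular cohomology. So every $\alpha_Y$ is exact on~$Y$, whence $u_Y\in\CC[Y]$. Thus all the $\tau_Y$ vanish, and the values of $\mu$ lie in $\bigl(\bigcap_Y\CC[Y]\bigr)/A=\CC[U]/A$. This quotient is zero by normality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}: Step~1}\label{subsec_step1}

Let $\overline\kappa$ be the parameter of~$\overline B$. Lemma~\ref{lemma_Darboux} gives a homomorphism $\overline B\to\hA_{\overline\kappa}$ and hence a Lie homomorphism $L/\eps L\to\hH_{\overline\kappa}$. Lift $\overline\kappa$ to $\kappa\in\nn$ and this homomorphism to an $R$-linear map $\rho\colon L\to\hH_\kappa$. Then
\[
[\rho f,\rho g]-\rho[f,g]=\eps\,o(f,g)
\]
for a $2$-cocycle $o$ on $H$ with values in~$\hH$. The following modifications are at our disposal:
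\begin{itemize}
\item adding $\eps\Phi$ to $\rho$ adds $\dd\Phi$ to~$o$;
\item adding $a\eps$ to $\kappa$ adds $\frac a6\Pi^3$ to~$o$;
\item in case~(b), adding $\eps\,\chi\wedge D$ to the bracket of $L$ subtracts $\chi\wedge D$ from~$o$.
\end{itemize}
In case~(a) one has $(H/[H,H])^*=0$. So in both cases Corollary~\ref{crl_H2} allows us to assume that $\rho$ is a Lie homomorphism.

\subsection{Proof of Theorem~\ref{thm_main}: Step~2}\label{subsec_step2}

As $\rho$ is injective modulo~$\nn$, it is injective with free cokernel. Let $B\subset\hA_\kappa$ be the preimage of~$\rho(L)$. This is a Lie subalgebra and a free direct summand of the $R$-module~$\hA_\kappa$, with $B/R\simeq L$. Its reduction modulo $\eps$ is the isomorphic image of~$\overline B$. It remains to prove that $B\circ B\subset B$.

We know that $B\circ B\subset B+\eps\hA$. The quotient $(B+\eps\hA)/B\simeq\hA/A$ is annihilated by~$\nn$, so the multiplication induces a symmetric bilinear map $\mu\colon A\times A\to\hA/A$ with $\mu(1,1)=0$. It is invariant by~(\ref{eqn_LL1}). If $f,g,h\in A$ are lifted to~$B$, then the class of $(f\circ g)\circ h$ in $\hA/A$ is $\mu(fg,h)+h\mu(f,g)$. The right-hand side of~(\ref{eqn_LL2}) lies in~$B$, and therefore $\mu$ is a Harrison cocycle. By Corollary~\ref{crl_descent} we have $\mu=0$, which completes the proof. \qed

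\subsection{Proof of Proposition~\ref{prop_unique}}\label{subsec_unique}

By Lemma~\ref{lemma_Darboux}, $c=\frac a6\Pi^3+\dd\Phi$ for some $\Phi\colon A\to\hA$. Put $\psi=c-\chi\wedge D$, which is a scalar cocycle, and $\lambda_1(f)=(\Phi f)(x)$. Evaluating at~$x$, we find that $\psi-\dd\lambda_1=\frac a6\Pi^3_x$ on $J\times J$. In particular, $\psi-\dd\lambda_1$ vanishes on $\mm^4\times\mm^4$. By Lemma~\ref{lemma_H1} it equals $\dd\lambda_2$, where $\lambda_2\in A^*$ vanishes on a power of~$\mm$. Now Lemma~\ref{lemma_Vey} gives $a=0$.

As $\psi$ is a scalar coboundary, $\iota_1\psi=0$. This says that $\{\Phi(1),g\}=-\chi(g)$ for all $g\in A$. Thus $\chi$ is a derivation with constant values, so $2g\chi(g)=\chi(g^2)$ is constant for every~$g$, and $\chi=0$.

Subtracting the triple $(\delta\lambda,\dd\lambda,0)$ with $\lambda=\lambda_1+\lambda_2$, we may assume that $c=0$. Then $m$ is an invariant Harrison cocycle, and $m(1,1)$ is a constant. Apply Lemma~\ref{lemma_invariant} to $m(f,g)-m(1,1)fg$ and $N=\CC[Y]$. We get $m(f,g)=\delta\tau(f,g)+efg$ with $e\in\CC$ and a trace $\tau\in A^*$. Since $\dd\tau=0$, the proposition follows. \qed

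\section{Applications}\label{sect_applications}

\subsection{Formal and infinitesimal deformations}

\begin{corollary}\label{crl_formal}
Suppose that $H$ is perfect. Then every deformation of $H$ over a test ring $R$ has the form $B/R$ for an LL-deformation $B$ of~$A$, which is unique up to isomorphism and rescaling. The same holds for formal deformations over $\CC[[t]]$.
\end{corollary}

\begin{proof}
Existence follows from Theorem~\ref{thm_main}(a) by induction on $\dim R$. For uniqueness, we show that after a rescaling every isomorphism $\theta\colon B/R\to B'/R$ is induced by an isomorphism $B\to B'$. By induction this holds modulo~$\eps$. Lift the isomorphism so obtained to an $R$-linear map $B\to B'$ inducing~$\theta$. The two structures then differ by a first-order triple $(m,c,a)$ with $c$ scalar. By Proposition~\ref{prop_unique}, the difference is removed by a rescaling and a substitution $f\mapsto f+\eps\lambda(f)$ with $\lambda\in A^*$, which does not affect~$\theta$. Each step extends the preceding one, so both arguments pass to the limit over the rings $\CC[t]/(t^r)$.
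\end{proof}

Let $\mathcal T$ be the space of isomorphism classes of LL-deformations of $A$ over $\CC[\eps]/(\eps^2)$. The first-order Poisson deformations form the subspace $a=0$, of codimension at most~$1$.

\begin{corollary}\label{crl_tangent}
If $X$ is conical, then $\mathrm H^2(H,H)\simeq\mathcal T\oplus(H/[H,H])^*$, the second summand being embedded by $\chi\mapsto\chi\wedge D$.
\end{corollary}

\begin{proof}
The natural map from the right-hand side to the left-hand side is surjective by Theorem~\ref{thm_main}(b). It is injective by Proposition~\ref{prop_unique}, because the triple with $m(f,g)=fg$, $c=0$, $a=0$ equals $(\delta D,\dd D,0)$.
\end{proof}

\subsection{Filtered deformations of conical varieties}

In this subsection $X$ is conical. A~\textit{filtered deformation} of $H$ is a Lie algebra $L$ with an exhaustive filtration $0=L_{\le0}\subset L_{\le1}\subset\dots$ such that $[L_{\le i},L_{\le j}]\subset L_{\le i+j-\ell}$, together with a graded isomorphism $\gr L\simeq H$. For $\kappa\in\CC$, a \textit{filtered $\kappa$-deformation} of $A$ is a $\kappa$-algebra $B$ over~$\CC$, filtered in the same way starting from $B_{\le0}=\CC$ and with $B_{\le i}\circ B_{\le j}\subset B_{\le i+j}$, together with a graded Poisson isomorphism $\gr B\simeq A$. Isomorphisms are required to induce the identity on $H$ and~$A$, respectively.

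\begin{theorem}\label{thm_filtered}
The map $(\kappa,B)\mapsto B/\CC$, from isomorphism classes of filtered $\kappa$-deformations of $A$ with arbitrary $\kappa\in\CC$ to isomorphism classes of filtered deformations of~$H$, is injective. It is bijective if and only if
\begin{equation}\label{eqn_P}
A_i\subset\{A,A\}\quad\text{for all } i>\ell.
\end{equation}
\end{theorem}

\begin{proof}
After splitting the filtration, the operations of $B$ become sums $\sum m_r$ and $\sum c_r$ of bilinear maps on $A$ of degrees $-r$ and $-\ell-r$. The axioms say that $\sum t^rm_r$ and $\sum t^rc_r$ define an LL-deformation with parameter $\kappa t^{2\ell}$. Conversely, every formal LL-deformation with these degrees can be specialized at $t=1$, since $A$ has no elements of negative degree. In the same way, a filtered deformation $L$ of $H$ is a bracket $\sum t^rc_r^L$. Note that the equations on the terms of order $r$ are linear, with a right-hand side that is homogeneous and depends only on lower-order terms.

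\textit{Injectivity.} Suppose that $B/\CC\simeq B'/\CC$. We may choose the splittings so that the two brackets agree modulo constants. Let $r\ge1$ be the lowest order in which the two structures, parameters included, differ. The difference in this order is a first-order triple $(m,c,a)$ with $c$ scalar. Apply Proposition~\ref{prop_unique} and take homogeneous components. We find that $a=0$ and $(m,c)=(\delta\lambda,\dd\lambda)$, where $\lambda\in A^*$ vanishes on $A_i$ for $i\ne r$. The substitution $f\mapsto f\pm\lambda(f)$ removes the difference in order $r$ and is the identity modulo constants. Repeating this, we conclude that $\kappa=\kappa'$ and $B\simeq B'$.

\textit{Sufficiency of}~(\ref{eqn_P}). Given~$L$, we construct inductively maps $m_r,c_r$ of the required degrees that vanish on the unit and satisfy $c_r\equiv c^L_r$ modulo constants. Suppose that this is done in orders less than~$r$. Theorem~\ref{thm_main}(b), applied to $R=\CC[t]/(t^{r+1})$, yields a solution $(m_r,c_r,a)$ of the equations of order $r$ with $c_r\equiv c_r^L+\chi\wedge D$; here $a$ is the coefficient of $t^r$ in the parameter. The homogeneous components of the required degrees again form such a solution. For this solution $a=0$ unless $r=2\ell$, and $\chi$ is a trace vanishing on $A_i$ for $i\ne\ell+r$. By~(\ref{eqn_P}) we have $\chi=0$, as needed.

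\textit{Necessity of}~(\ref{eqn_P}). Let $\chi\ne0$ be a trace supported in degree $\ell+r$ with $r\ge1$. Since $\chi D$ is proportional to~$\chi$, the elements $f+\chi(f)D$ form a subalgebra of $H\rtimes\CC D$. Hence $\{f,g\}+(\chi\wedge D)(f,g)$ is a Lie bracket, and it defines a filtered deformation of~$H$. Assume that it has the form $B/\CC$. The proof of injectivity makes $B$ trivial in orders less than~$r$. Its terms of order $r$ then form a first-order triple with $c-\chi\wedge D$ scalar, contrary to Proposition~\ref{prop_unique}.
\end{proof}

Now let $X$ be a conical symplectic singularity, in the sense of~\cite{Be00}, with $\dim X\ge4$. The algebraic fundamental group of its smooth locus is finite by~\cite{Na17}, so $X$ is admissible. We use the following result.

\begin{theorem}[{\cite{Na11,Na10}, \cite[\S\S\,2--3]{Lo22}}]\label{thm_NL}
There are a finite-dimensional vector space $\mathfrak P$ and a finite reflection group $W$ acting on it such that the isomorphism classes of filtered Poisson deformations of~$A$, as well as those of filtered quantizations of~$A$, are in bijection with $\mathfrak P/W$.
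\end{theorem}

\begin{corollary}\label{crl_moduli}
If \textup{(\ref{eqn_P})} holds, then the isomorphism classes of filtered deformations of $H$ are in bijection with $\mathfrak P/W\times\CC$.
\end{corollary}

\begin{proof}
Filtered $0$-deformations are filtered Poisson deformations. For $\kappa=\hbar^2/4\ne0$, filtered $\kappa$-deformations are filtered quantizations of $A$ with the bracket $\hbar\{\cdot\,,\cdot\}$, and the grading identifies this Poisson algebra with~$A$. Apply Theorems~\ref{thm_filtered} and~\ref{thm_NL}.
\end{proof}

\subsection{Consequences for coadjoint orbits}

Let $G$ be a simply connected semisimple group with Lie algebra~$\mathfrak g$.

\begin{corollary}\label{crl_orbits}
Let $O$ be a connected finite cover of a coadjoint orbit of $G$ with $\dim O\ge4$. Then $X=\Spec\CC[O]$ is admissible and $H$ is perfect. In particular, every formal deformation of the Lie algebra $\CC[O]/\CC$ comes from an LL-deformation of $\CC[O]$.
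\end{corollary}

\begin{proof}
The closure of a coadjoint orbit consists of finitely many orbits, all of even dimension. Hence its normalization in $\CC(O)$ contains $O$ with complement of codimension at least~$2$ and coincides with~$X$. The fundamental group of $O$ is the component group of a stabilizer, so $\mathrm H^1(O,\CC)=0$. Since $\mathfrak g$ acts by Hamiltonian vector fields, $\{A,A\}$ contains every nontrivial simple $G$-submodule of~$A$. As $A^G=\CC$, the Lie algebra $H$ is perfect, and Corollary~\ref{crl_formal} applies.
\end{proof}

Let $\mathcal N\subset\mathfrak g^*$ be the nilpotent cone and $\mathfrak h\subset\mathfrak g$ a Cartan subalgebra. For $X=\mathcal N$ one has $\mathfrak P=\mathfrak h^*$, and $W$ is the Weyl group. The filtered Poisson deformations are the algebras of functions on the fibers $X_\lambda$ of the quotient map $\mathfrak g^*\to\mathfrak h^*/W$, and the filtered quantizations are the central reductions $U_\lambda$ of the enveloping algebra; see~\cite{Lo22}. Corollaries~\ref{crl_moduli} and~\ref{crl_orbits} give the following.

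\begin{corollary}\label{crl_nilcone}
Suppose that $\mathfrak g$ has rank at least~$2$. Then the filtered deformations of the Lie algebra $\CC[\mathcal N]/\CC$ are parametrized by $\mathfrak h^*/W\times\CC$. As a Lie algebra, each of them is isomorphic to $\CC[X_\lambda]/\CC$ or to $U_\lambda/\CC$ for some~$\lambda$.
\end{corollary}

If $\mathfrak g$ is simple and not of type~$\mathsf A$, then $\mathfrak P=0$ for the closure of the minimal nilpotent orbit $O_{\min}$. Its quantization is the quotient $\mathcal A$ of the enveloping algebra by the Joseph ideal~\cite{Jo76}. For $\mathfrak g=\mathfrak{so}_N$ this is the higher-spin algebra mentioned in the introduction.

\begin{corollary}
For such~$\mathfrak g$, every nontrivial filtered deformation of the Lie algebra $\CC[O_{\min}]/\CC$ is isomorphic, as a Lie algebra, to $\mathcal A/\CC$.
\end{corollary}

\end{document}
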